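\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{cont}[subsection]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title[Unirational counterexamples to the Hasse principle]{Unirational counterexamples to the Hasse principle over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} We construct over every global function field smooth projective geometrically unirational varieties which violate the Hasse principle although they have no Brauer--Manin obstruction. Hence Colliot-Th\'el\`ene's conjecture on rationally connected varieties does not extend to positive characteristic without a separability hypothesis. Our examples are hypersurfaces. They exist in every dimension at least twelve, and for a fixed characteristic their degree is bounded linearly in the dimension. As a second application of the method we find smooth geometrically unirational hypersurfaces with exactly one rational point.
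\end{abstract}
\maketitle

\section{Introduction}

\begin{notn} Let $K$ be a global function field of characteristic $p$ and let $\overline K$ be an algebraic closure of $K$. For every place $v$ of $K$ let $K_v$ be the completion of $K$ at $v$; the same letter $v$ will stand for the normalised valuation of $K_v$. Let $X$ be a smooth projective geometrically integral variety over $K$, and write $\overline X$ for its base change to $\overline K$. We say that $X$ is geometrically unirational if the function field of $\overline X$ embeds over $\overline K$ into a finitely generated purely transcendental extension of $\overline K$. Such a variety is rationally connected: two general geometric points lie on a rational curve.

Let $X(\mathbb A_K)=\prod_vX(K_v)$ be the set of ad\`elic points of $X$, and let $X(\mathbb A_K)^{\mathrm{Br}}$ be the subset of those points which are orthogonal to the Brauer group $\mathrm{Br}(X)$. Then
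$$X(K)\subseteq X(\mathbb A_K)^{\mathrm{Br}}\subseteq X(\mathbb A_K).$$
One says that $X$ violates the Hasse principle if the first set is empty but the third is not. The failure is explained by the Brauer--Manin obstruction if the second set is empty, too.
\end{notn}

Colliot-Th\'el\`ene conjectured that for a rationally connected variety over a number field every failure of the Hasse principle is explained in this way (see \cite{CT}, page 174). In characteristic $p$ the hypothesis can be read in two ways, because rational connectedness is weaker there than separable rational connectedness. There are positive results for hypersurfaces and complete intersections of small degree, due among others to Browning and Vishe \cite{BV} and to Tian \cite{Ti}. We show that the literal analogue of the conjecture is false over every global function field, even for geometrically unirational varieties.

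\begin{thm}\label{main} For every integer $m\geq12$ there is a smooth projective geometrically unirational variety $X$ of dimension $m$ over $K$ such that
$$X(\mathbb A_K)^{\mathrm{Br}}\neq\emptyset\quad\text{and}\quad X(K)=\emptyset.$$
\end{thm}

Our varieties have ample canonical bundle, so they are not separably rationally connected. The conjecture for separably rationally connected varieties is not affected, and neither is the original one over number fields.

Failures of the Hasse principle which the Brauer--Manin obstruction does not explain were found by Skorobogatov \cite{Sk} over $\mathbb Q$, and by Poonen \cite{Po2} over every global field of characteristic different from two. These varieties map onto curves of positive genus. The closest earlier result known to us is due to Kebekus, Pereira and Smeets \cite{KPS}, who constructed a simply connected fourfold with this property over a global function field, using an orbifold version of the Mordell conjecture. We have not found a rationally connected example in the literature. Smooth complete intersections of dimension at least three are a natural testing ground, since they never have a Brauer--Manin obstruction. The counterexamples of this type given by Sarnak and Wang \cite{SW} and by Poonen \cite{Po1} over $\mathbb Q$ are conditional on conjectures of Lang. Our examples are hypersurfaces, and Theorem \ref{main} is a consequence of the following

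\begin{thm}\label{hasse} Let $N\geq4$ be an integer and let $q\geq3N+2$ be a power of $p$. Then there is a smooth hypersurface $X\subset\mathbb P^N_K$ of degree $q+2$ such that
$$X(\mathbb A_K)^{\mathrm{Br}}=X(\mathbb A_K)\neq\emptyset\quad\text{and}\quad X(K)=\emptyset.$$
When $N\geq13$ we may choose $X$ to be geometrically unirational.
\end{thm}

For example over $\mathbb F_2(t)$ we get a threefold of degree $18$, and over $\mathbb F_{41}(t)$ we get a geometrically unirational hypersurface of degree $43$ in $\mathbb P^{13}$. For every $p$ there are infinitely many $N$ for which the degree can be taken to be at most $3N+6$. This should be compared with the expectation that for $N\geq4$ smooth hypersurfaces of degree at most $N$ satisfy the Hasse principle (see \cite{PV} and \cite{Ti}).

The same method applies to a second question. Does a smooth projective geometrically unirational variety with a rational point have to be unirational over the ground field, or at least to have a dense set of rational points when this field is infinite? For cubic hypersurfaces the answer is yes by a theorem of Koll\'ar \cite{Ko}. Without projectivity it is no, because Oesterl\'e \cite{Oe} found unipotent groups of positive dimension over global function fields with finitely many rational points. We will show that the answer is negative for smooth projective varieties as well.

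\begin{thm}\label{one} Let $N\geq13$, let $q\geq3N+2$ be a power of $p$ and let $v$ be a place of $K$. Then there is a smooth geometrically unirational hypersurface $X\subset\mathbb P^N_K$ of degree $q+2$ such that
\begin{enumerate}
\item[$(i)$] the set $X(K)$ has exactly one element,
\item[$(ii)$] the set $X(L)$ is finite for every finite extension $L$ of $K$ which has a place of ramification index one above $v$,
\item[$(iii)$] every $K_v$-morphism $\mathbb P^1_{K_v}\rightarrow X_{K_v}$ is constant.
\end{enumerate}
In particular $X$ is unirational neither over $K$ nor over $K_v$.
\end{thm}

Let us describe the strategy of the proofs. We work with equations of the form
$$G_0(x)x_0^q+G_1(x)x_1^q+\cdots+G_N(x)x_N^q=0,$$
where the $G_k$ are quadratic forms. Over $\overline K$ such an equation behaves like one of small degree, since extracting $q$-th roots does no harm to unirationality. Over $K$ a solution $x$ is a linear relation among the values $G_k(x)$ with coefficients in the subfield $K^q$ of $q$-th powers. If this relation is unique up to a scalar, then Cramer's rule recovers $x$ from these values and bounds its height. Our main observation is that a congruence condition on the $G_k$ at a single place forces the relation to be unique for every solution. So there is no exceptional set, although $\overline X$ may be covered by rational curves. The bound is strong enough to show, by counting, that most members of a suitable pencil have no rational point.

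Several ingredients have precedents. The use of Cramer's rule is a variant of the Wronskian method of Voloch \cite{Vo} and of Brownawell and Masser \cite{BM}. The congruence condition is modelled on the anisotropy of forms like $\sum\pi^kx_k^q$, which underlies Oesterl\'e's examples. Deducing a failure of the Hasse principle from the scarcity of rational points in a family is the approach of \cite{SW} and \cite{Po1}. Unirational hypersurfaces of general type were discovered by Shioda \cite{Sh}. Their construction by means of highly tangent lines, for equations built from Frobenius powers in sufficiently many variables, is developed by Cheng in \cite{Ch}. We prove the case we need directly, in order to have an explicit number of variables.

\begin{cont} In the second section we introduce our family of hypersurfaces and check that its general member is smooth. The third section contains the local condition, and in the fourth we derive the height bound from it. The fifth section is geometric: there we prove that the general member is unirational when $N\geq13$. In the sixth section we use the height bound to find members with no rational point, or with just one. In the last section we recall why there is no Brauer--Manin obstruction, paying attention to the $p$-torsion, and we finish the proofs of Theorems \ref{main} and \ref{hasse}.
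\end{cont}

\section{A family of hypersurfaces}

\begin{notn}\label{family} For the rest of the paper fix an integer $N\geq4$ and a power $q$ of $p$ such that $q>2N$. Let $e_0,\ldots,e_N$ be the standard basis vectors. Let $\mathbf M$ be the affine space which parameterises $(N+1)$-tuples $G=(G_0,\ldots,G_N)$ of quadratic forms in $x=(x_0,\ldots,x_N)$. For every such $G$ set
$$\Psi_G(x;z)=\sum_{k=0}^NG_k(x)z_k^q\quad\text{and}\quad f_G(x)=\Psi_G(x;x).$$
Let $X_G\subset\mathbb P^N$ be the scheme of zeros of the form $f_G$, which has degree $q+2$, and let $Y_G$ be the intersection of $X_G$ with the hyperplane $x_0=0$. For a quadratic form $D$ we write $G+D$ for the tuple $(G_0+D,G_1,\ldots,G_N)$. Then
$$f_{G+D}(x)=f_G(x)+D(x)x_0^q\quad\text{and}\quad Y_{G+D}=Y_G.$$
Since the $q$-th power map is additive, for every $g\in GL_{N+1}$ there is a unique tuple $G^g$ such that $\Psi_{G^g}(x;z)=\Psi_G(gx;gz)$. This is an algebraic action on $\mathbf M$ by linear maps, and $X_{G^g}$ is isomorphic to $X_G$. Open subsets of $\mathbf M$ are understood to be Zariski open subsets of $\mathbf M(\overline K)$.
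\end{notn}

\begin{lemma}\label{smooth} The set of those $G$ for which $X_G\subset\mathbb P^N$ and $Y_G\subset\mathbb P^{N-1}$ are smooth hypersurfaces is open and dense in $\mathbf M$.
\end{lemma}
\begin{proof} The terms $G_k(x)x_k^q$ with $k\geq1$ vanish to order at least two at $e_0$. Hence $f_G$ vanishes to order at least two at $e_0$ if and only if the coefficients of $x_0^2,x_0x_1,\ldots,x_0x_N$ in $G_0$ are zero. These are $N+1$ independent linear conditions on $G$. By the action of $GL_{N+1}$ the same count holds at every point of $\mathbb P^N$. So the pairs $(G,P)$ such that $f_G$ vanishes to order at least two at $P$ form a closed subset of $\mathbf M\times\mathbb P^N$ of dimension $\dim(\mathbf M)-1$. Its image in $\mathbf M$ is a proper closed subset, which proves the claim for $X_G$. Restricting $G_1,\ldots,G_N$ to $x_0=0$ is a surjective linear map from $\mathbf M$ onto the analogous space in $N$ variables, so the same argument proves the claim for $Y_G$.
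\end{proof}

\section{The local condition}

\begin{defn}\label{ball} Fix a place $v$ of $K$ and an element $\pi\in K$ with $v(\pi)=1$. Define $G^{\pi}\in\mathbf M(K)$ by
$$G^{\pi}_0=0\quad\text{and}\quad G^{\pi}_k=\pi^{2k}(x_0^2+\pi x_k^2)\quad(k=1,\ldots,N).$$
Let $\mathcal B$ be the set of those $G\in\mathbf M(K)$ for which every coefficient of every $G_k-G^{\pi}_k$ has valuation at least $2N+2$ at $v$. In coordinates $\mathcal B$ is a product of infinite subsets of $K$, so it is Zariski dense in $\mathbf M$.
\end{defn}

\begin{lemma}\label{local} Let $G\in\mathcal B$ and let $x\in K_v^{N+1}$ be a non-zero vector with $f_G(x)=0$. Then the following hold:
\begin{enumerate}
\item[$(i)$] we have $x_0\neq0$,
\item[$(ii)$] the elements $G_1(x),\ldots,G_N(x)$ are linearly independent over the field of $q$-th powers of $K_v$.
\end{enumerate}
\end{lemma}
\begin{proof} Both claims are unchanged when $x$ is multiplied by a scalar, so we may assume that $\min_kv(x_k)=0$. Suppose that one of $x_1,\ldots,x_N$ is a unit, and let $j\geq1$ be the smallest index for which $x_j$ is a unit. Set $\epsilon=\min(2v(x_0),1)$. If $k\geq1$ and $x_k$ is a unit then $v(x_0^2)\neq v(\pi x_k^2)=1$, so
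$$v(G^{\pi}_k(x)x_k^q)=2k+\epsilon.$$
If $k\geq1$ and $x_k$ is not a unit then $v(G^{\pi}_k(x)x_k^q)\geq2+q>2N+2$. Hence the $j$-th term of $f_{G^{\pi}}(x)$ has smaller valuation than every other term, and
$$v(f_{G^{\pi}}(x))=2j+\epsilon\leq2N+1.$$
But $v(f_G(x)-f_{G^{\pi}}(x))\geq2N+2$, so $f_G(x)\neq0$. This is a contradiction.

Therefore $x_0$ is a unit, which proves $(i)$. It follows that $v(G_k(x))=2k$ for $k=1,\ldots,N$. These numbers are distinct modulo $q$ because $q>2N$. So for any $z_1,\ldots,z_N\in K_v$ the non-zero terms of the sum $\sum_{k\geq1}G_k(x)z_k^q$ have distinct valuations, and $(ii)$ follows.
\end{proof}

\section{An upper bound for the height}

\begin{notn}\label{height} Let $\infty$ be any place of $K$, and let $A$ be the ring of those elements of $K$ which have no pole outside $\infty$. Let $|\cdot|$ be the absolute value at $\infty$, normalised so that the absolute value of a uniformizer is the reciprocal of the cardinality of the residue field. For a vector, or a polynomial, the same symbol will denote the largest absolute value of its coordinates, or of its coefficients. Let $R(B)$ be the number of $a\in A$ with $|a|\leq B$. By the Riemann--Roch theorem the ratio $R(B)/B$ lies between two positive constants for $B\geq1$.

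For $P\in\mathbb P^N(K)$ let $H(P)$ be the minimum of $|x|$ over all vectors $x\in A^{N+1}$ which represent $P$. For $B\geq1$ we have:
\begin{equation}\label{count}
\#\{P\in\mathbb P^N(K)\mid H(P)\leq B\}\leq R(B)^{N+1}=O(B^{N+1}).
\end{equation}
The field $K$ has degree $q$ over its subfield $K^q$ of $q$-th powers. Given a basis $u_1,\ldots,u_q$ of this extension we define maps $\kappa_l:K\rightarrow K$ by the formula
$$y=\sum_{l=1}^qu_l\,\kappa_l(y)^q.$$
They are additive, and $\kappa_l(a^qy)=a\kappa_l(y)$ for all $a,y\in K$.
\end{notn}

\begin{lemma}\label{basis} The basis can be chosen so that $\kappa_l(A)\subseteq A$ for every $l$. Moreover there is a constant $c$ such that $|\kappa_l(y)|^q\leq c|y|$ for every $l$ and every $y\in K$.
\end{lemma}
\begin{proof} Start with an arbitrary basis. The ring $A$ is a finitely generated $\mathbb F_p$-algebra, so it is a finitely generated module over its subring of $q$-th powers. Hence each $\kappa_l(A)$ is a finitely generated $A$-submodule of $K$, and there is a non-zero $\delta\in A$ with $\delta\kappa_l(A)\subseteq A$ for every $l$. Dividing the basis by $\delta^q$ replaces $\kappa_l$ by $\delta\kappa_l$. This proves the first claim.

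The valuation ring $\mathcal O_{\infty}\subset K$ is a localisation of a finitely generated $\mathbb F_p$-algebra, so it is also finitely generated over its subring of $q$-th powers. Hence every $|\kappa_l|$ is bounded on $\mathcal O_{\infty}$, say by $c_1$. There is a constant $c_2$ such that for every non-zero $y\in K$ we can find an $a\in K$ with $|y|\leq|a|^q\leq c_2|y|$. Then
$$|\kappa_l(y)|^q=|a|^q\,|\kappa_l(ya^{-q})|^q\leq c_1^qc_2|y|.\qedhere$$
\end{proof}

\begin{prop}\label{bound} For every $G\in\mathcal B$ there is a constant $c(G)$ with the following property. If $D$ is a quadratic form with coefficients in $A$ such that $G+D\in\mathcal B$, then
$$H(P)^{q-2N}\leq c(G)\max(1,|D|)$$
for every $P\in X_{G+D}(K)$.
\end{prop}
\begin{proof} In this proof the implied constants do not depend on $D$ or $P$. Choose a non-zero $\delta\in A$ such that all the forms $\delta G_k$ have coefficients in $A$. Let $x\in A^{N+1}$ be a representative of $P$ with $|x|=H(P)$, and set
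$$y_0=\delta(G_0(x)+D(x)),\quad y_k=\delta G_k(x)\quad(k=1,\ldots,N).$$
These elements lie in $A$ and satisfy
\begin{equation}\label{sizes}
|y_0|\ll\max(1,|D|)\,|x|^2,\quad|y_k|\ll|x|^2\quad(k=1,\ldots,N).
\end{equation}
Fix a basis as in Lemma \ref{basis}, and let $T$ be the matrix with $q$ rows and $N+1$ columns whose entries are $T_{lk}=\kappa_l(y_k)\in A$. For every $z\in K^{N+1}$ we have:
$$\sum_{k=0}^Ny_kz_k^q=\sum_{l=1}^qu_l\Big(\sum_{k=0}^NT_{lk}z_k\Big)^q.$$
So $Tz=0$ if and only if the left hand side is zero. In particular $Tx=0$. By part $(ii)$ of Lemma \ref{local}, applied to $G+D$, the columns of $T$ with indices $1,\ldots,N$ are linearly independent over $K$. Therefore $T$ has rank $N$ and its kernel is $Kx$.

Choose $N$ linearly independent rows of $T$. By Cramer's rule the maximal minors of the matrix formed by these rows, taken with alternating signs, are the coordinates of a non-zero vector $x'\in A^{N+1}$ in the kernel of $T$. So $x'$ represents $P$, and hence $|x|\leq|x'|$. Each minor is a sum of products which contain at most one entry from each column. By Lemma \ref{basis} and (\ref{sizes}) we get:
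$$|x|^q\leq|x'|^q\ll\max_{0\leq j\leq N}\prod_{k\neq j}|y_k|\ll\max(1,|D|)\,|x|^{2N}.\qedhere$$
\end{proof}

\begin{cor}\label{finite} Let $G\in\mathcal B$. Then the following hold:
\begin{enumerate}
\item[$(i)$] the set $X_G(L)$ is finite for every finite extension $L$ of $K$ which has a place of ramification index one above $v$,
\item[$(ii)$] every $K_v$-morphism from $\mathbb P^1_{K_v}$ to $(X_G)_{K_v}$ is constant.
\end{enumerate}
\end{cor}
\begin{proof} When $L=K$ claim $(i)$ follows from (\ref{count}) and the case $D=0$ of Proposition \ref{bound}. In general $\pi$ is a uniformizer at the given place of $L$. So $G$ satisfies the condition of Definition \ref{ball} over $L$, and we may replace $K$ by $L$.

Suppose that $(ii)$ is false. The morphisms $\mathbb P^1\rightarrow X_G$ of a fixed positive degree are parameterised by a $K$-scheme of finite type, and one of these schemes has a $K_v$-point. By Greenberg's approximation theorem \cite{Gr} a $K$-scheme of finite type with a $K_v$-point has a point over the henselisation of $K$ at $v$. The latter field is a union of finite extensions $L$ as in $(i)$. Over one of them there is a non-constant morphism $\mathbb P^1\rightarrow X_G$, so $X_G(L)$ is infinite. This contradicts $(i)$.
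\end{proof}

\section{Unirationality of the general member}

\begin{notn} In this section we work over $\overline K$ and we assume that $N\geq13$. We drop $G$ from the notation $\Psi_G$ and $f_G$ when this is harmless. Let
$$\Psi(x,y;z)=\Psi(x+y;z)-\Psi(x;z)-\Psi(y;z)$$
be the polar form, which is bilinear in $x$ and $y$. For every scalar $\mu$ we have:
\begin{equation}\label{line}
\begin{split}
f(y+\mu x)=f(y)&+\mu\Psi(x,y;y)+\mu^2\Psi(x;y)\\
&+\mu^q\Psi(y;x)+\mu^{q+1}\Psi(x,y;x)+\mu^{q+2}f(x).
\end{split}
\end{equation}
Let $\Lambda$ be the span of $e_1,e_2,e_3,e_4$. Let $\mathbf M_{\Lambda}\subset\mathbf M$ be the linear subspace of those $G$ for which $G_1,G_2,G_3,G_4$ vanish on $\Lambda$. For $G\in\mathbf M_{\Lambda}$ both $\Psi(x;z)$ and $\Psi(x,y;z)$ are zero whenever $x,y,z\in\Lambda$.
\end{notn}

\begin{lemma}\label{isotropic} The morphism $GL_{N+1}\times\mathbf M_{\Lambda}\rightarrow\mathbf M$ given by $(g,G)\mapsto G^g$ is dominant.
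\end{lemma}
\begin{proof} It is enough to find a $G\in\mathbf M_{\Lambda}$ such that the differential at $(1,G)$ is surjective. Let $S_d$ be the space of forms of degree $d$ in $x_1,\ldots,x_4$. We write elements of $S_d^{\oplus4}$ as $\sum_{k=1}^4s_k\varepsilon_k$ with $s_k\in S_d$. Restriction of $G_1,\ldots,G_4$ to $\Lambda$ identifies $\mathbf M/\mathbf M_{\Lambda}$ with $S_2^{\oplus4}$. The image of the differential contains $\mathbf M_{\Lambda}$. Because the $q$-th power map has zero derivative, the image of a tangent vector $\phi$ of $GL_{N+1}$ in the quotient $S_2^{\oplus4}$ is
\begin{equation}\label{tangent}
\sum_{k=1}^4\Psi(x,\phi x;e_k)\,\varepsilon_k\quad(x\in\Lambda).
\end{equation}
Choose $c\in\overline K$ with $c\neq0,1$, and consider the ten elements
$$x_i\varepsilon_i\quad(1\leq i\leq4),\qquad x_i\varepsilon_j-cx_j\varepsilon_i\quad(1\leq i<j\leq4)$$
of $S_1^{\oplus4}$. Label them as $\rho_m=\sum_k\rho_{mk}\varepsilon_k$, where $m$ runs through the ten-element set $J=\{0,5,6,\ldots,13\}$. Put $G_k=\sum_{m\in J}x_m\rho_{mk}$ for $k=1,\ldots,4$, and $G_k=0$ otherwise. Then $G\in\mathbf M_{\Lambda}$. If $\phi x=\sum_{m\in J}\phi_m(x)e_m$ with $\phi_m\in S_1$, then (\ref{tangent}) is equal to $\sum_m\phi_m\rho_m$. So we only have to show that every monomial of $S_2^{\oplus4}$ is zero modulo $\sum_mS_1\rho_m$.

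This is clear for the monomials $x_ix_j\varepsilon_i$. For $i\neq j$ we have $x_i^2\varepsilon_j\equiv c^{\pm1}x_ix_j\varepsilon_i\equiv0$. Finally let $i<j<k$, and set $\alpha=x_jx_k\varepsilon_i$, $\beta=x_ix_k\varepsilon_j$ and $\gamma=x_ix_j\varepsilon_k$. Then $\beta\equiv c\alpha$, $\gamma\equiv c\beta$ and $\gamma\equiv c\alpha$. Since $c^2\neq c$ we get $\alpha\equiv\beta\equiv\gamma\equiv0$.
\end{proof}

\begin{defn}\label{good} Let $G\in\mathbf M_{\Lambda}$. Let $\Lambda_1\cong\mathbb A^3$ be the set of $x\in\Lambda$ with $x_1=1$. For $x\in\Lambda_1$ set
$$\Delta(x)=G_5(x)^{1/q}\,\Psi(x,e_6;x)-G_6(x)^{1/q}\,\Psi(x,e_5;x).$$
Identify the affine part $X_G^{\circ}=X_G-Y_G$ with the set of vectors $z$ such that $z_0=1$ and $f(z)=0$. We say that a pair $(x,z)\in\Lambda_1\times X_G^{\circ}$ is good if
\begin{equation}\label{closed}
\Psi(x;z)=0,\quad\Psi(x,z;x)=0,\quad\Psi(z;x)=0,
\end{equation}
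\begin{equation}\label{open}
\Delta(x)\neq0,\quad\Psi(z,e_2;x)\neq0,\quad\Psi(x,z;z)\neq0.
\end{equation}
The conditions in (\ref{open}) are Zariski open in $(G,x,z)$, since $\Delta^q$ is a polynomial. We say that $z\in X_G^{\circ}$ is good if it belongs to a good pair.
\end{defn}

\begin{lemma}\label{dense} For every $G$ in a dense open subset of $\mathbf M_{\Lambda}$ the set of good points contains a non-empty open subset of $X_G^{\circ}$.
\end{lemma}
\begin{proof} Let $\mathcal X$ be the variety of pairs $(G,z)$ with $G\in\mathbf M_{\Lambda}$ and $z\in X_G^{\circ}$. Its equation can be solved for the coefficient of $x_0^2$ in $G_0$, so $\mathcal X$ is an affine space. The projection $\mathcal X\rightarrow\mathbf M_{\Lambda}$ is dominant, because its fibre over $G$ is non-empty as soon as the polynomial $f_G(1,z_1,\ldots,z_N)$ is not constant.

Let $\mathcal Z\subset\mathcal X\times\Lambda_1$ be the locally closed set of those $(G,z,x)$ for which $(x,z)$ is good. It is cut out by three equations in an open set, so each of its irreducible components has dimension at least $\dim(\mathcal X)$. Consider the tuple $G\in\mathbf M_{\Lambda}$ whose non-zero members are
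$$G_0=x_0x_1+x_1x_3,\quad G_1=x_0x_2+x_1x_6,\quad G_4=x_0^2,\quad G_5=x_1^2.$$
Then $z=e_0$ lies on $X_G^{\circ}$. For this $z$ and for $x\in\Lambda_1$ the equations (\ref{closed}) read
$$x_3=0,\quad x_2=0,\quad x_4^q=0.$$
Their only solution is $x=e_1$, and there the three quantities in (\ref{open}) are all equal to $1$. So the fibre of $\mathcal Z\rightarrow\mathcal X$ over $(G,e_0)$ is a single point. By the semicontinuity of fibre dimension a component of $\mathcal Z$ through this point is generically finite over its image, and hence it dominates $\mathcal X$. Therefore the image of $\mathcal Z$ contains a dense open subset $\mathcal W$ of $\mathcal X$. The image of $\mathcal W$ in $\mathbf M_{\Lambda}$ contains a dense open subset, which has the required property.
\end{proof}

\begin{lemma}\label{param} Let $G\in\mathbf M_{\Lambda}$. If $X_G$ is integral and the good points are dense in it, then $X_G$ is unirational.
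\end{lemma}
\begin{proof} Let $s$ be the collection of indeterminates $x_2,x_3,x_4$ and $z_k$ with $k\neq0,5,6$. Let $R=\overline K[s^{1/p^{\infty}}]$ be the perfect closure of $\overline K[s]$. Put $x=e_1+x_2e_2+x_3e_3+x_4e_4$ and $z_0=1$. The first two equations of (\ref{closed}) are equivalent to the linear equations
$$\sum_{k=0}^NG_k(x)^{1/q}z_k=0,\quad\sum_{k=0}^N\Psi(x,e_k;x)z_k=0.$$
Their determinant with respect to $z_5,z_6$ is $\Delta(x)$. Solving for these two coordinates we get a vector $z$ over $R_1=R[\Delta(x)^{-1}]$. Over $R_2=R_1[\Psi(z,e_2;x)^{-1}]$ define
$$\nu=-\frac{\Psi(z;x)}{\Psi(z,e_2;x)},\quad y=z+\nu e_2.$$
Since $x$ and $e_2$ lie in $\Lambda$ and $G\in\mathbf M_{\Lambda}$, we have $f(x)=0$ and
$$\Psi(x;y)=\Psi(x;z)=0,\quad\Psi(x,y;x)=\Psi(x,z;x)=0,$$
$$\Psi(y;x)=\Psi(z;x)+\nu\Psi(z,e_2;x)=0.$$
So only the first two terms on the right hand side of (\ref{line}) survive. Over $R_3=R_2[\Psi(x,y;y)^{-1}]$ define
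$$\mu=-\frac{f(y)}{\Psi(x,y;y)},\quad\Phi=y+\mu x.$$
Then $\Phi_0=1$ and $f(\Phi)=0$. Hence $\Phi$ defines a $\overline K$-algebra homomorphism $\Phi^*$ from the coordinate ring of $X_G^{\circ}$ to $R_3$.

Let $(x',z')$ be a good pair, and let $\sigma:R\rightarrow\overline K$ be the homomorphism which sends $s$ to the corresponding coordinates of $x'$ and $z'$. By the first condition in (\ref{open}) it extends to $R_1$, and $\sigma(z)=z'$ by the first two equations in (\ref{closed}). By the second condition in (\ref{open}) it extends to $R_2$. Then $\sigma(\nu)=0$ by the third equation in (\ref{closed}), so $\sigma(y)=z'$. By the third condition in (\ref{open}) it extends to $R_3$, and $\sigma(\mu)=0$ because $f(z')=0$. Therefore $\sigma(\Phi)=z'$.

In particular none of the elements which we inverted is zero, so $R_3$ is a subring of the field $\overline K(s^{1/p^{\infty}})$. Moreover an element in the kernel of $\Phi^*$ vanishes at every good point, so it is zero. Thus the function field of $X_G$ embeds into $\overline K(s^{1/p^{\infty}})$. As it is finitely generated, it embeds into $\overline K(s^{1/p^e})$ for some $e$, and the latter field is purely transcendental over $\overline K$.
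\end{proof}

\begin{prop}\label{unirational} There is a dense open subset $U\subset\mathbf M$, stable under $GL_{N+1}$, such that $X_G$ is smooth and unirational over $\overline K$ for every $G\in U$.
\end{prop}
\begin{proof} Let $U_{\Lambda}\subset\mathbf M_{\Lambda}$ be the open set of Lemma \ref{dense}. By Lemmas \ref{smooth} and \ref{isotropic} there is a dense open set $U'\subset\mathbf M$ such that every element of $U'$ is of the form $G^g$, where $G\in U_{\Lambda}$ and $X_G$ is smooth. Such an $X_G$ is integral, so its good points are dense and it is unirational by Lemma \ref{param}. We may take $U$ to be the union of the translates of $U'$.
\end{proof}

\section{Hypersurfaces with few rational points}

In this section we assume that $q\geq3N+2$. The integer $N\geq4$ is arbitrary again.

\begin{prop}\label{perturb} Let $G\in\mathcal B$ and let $D_1,\ldots,D_r$ be quadratic forms with coefficients in $\mathbb F_p$. Let $S$ be a finite set of places of $K$ containing $v$, and let $Z$ be a proper closed subset of $\mathbb A^r_{\overline K}$. Then there are vectors $\lambda\in K^r-Z$, arbitrarily close to zero at every place in $S$, such that for $D=\sum_i\lambda_iD_i$ the following hold:
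\begin{enumerate}
\item[$(i)$] we have $G+D\in\mathcal B$,
\item[$(ii)$] every point $x$ of $X_{G+D}(K)$ satisfies $x_0\neq0$ and $D_1(x)=\cdots=D_r(x)=0$.
\end{enumerate}
\end{prop}
\begin{proof} Choose the place $\infty$ of Notation \ref{height} outside $S$. Let $b\in A$ be a non-zero element which vanishes to such a high order at the places in $S$ that every $\lambda\in bA^r$ is as close to zero there as required, and satisfies $(i)$. For $B\geq1$ consider the $R(B)^r$ vectors $\lambda=ba$, where $a\in A^r$ and $|a|\leq B$. For each of them $|D|\leq|b|B$. Set
$$\theta=\frac{N+1}{q-2N}.$$
Then $\theta<1$ by our assumption on $q$. By Proposition \ref{bound} and (\ref{count}) the union of the sets $X_{G+D}(K)$ over all these $\lambda$ has $O(B^{\theta})$ elements.

Let $x$ represent a point of this union. Then $x_0\neq0$ by part $(i)$ of Lemma \ref{local}. The point lies on $X_{G+D}$ if and only if
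$$f_G(x)+bx_0^q\sum_{i=1}^ra_iD_i(x)=0.$$
If some $D_i(x)$ is non-zero then this equation determines $a_i$ in terms of the other coordinates of $a$, so it holds for at most $R(B)^{r-1}$ of our vectors. Therefore $(ii)$ fails for only $O(B^{\theta}R(B)^{r-1})$ vectors. Moreover a fixed non-zero polynomial vanishes at only $O(R(B)^{r-1})$ of them, so the same bound holds for the number of vectors in $Z$. Since $R(B)\gg B$, these two counts add up to less than $R(B)^r$ when $B$ is large.
\end{proof}

\begin{thm}\label{empty} Let $U$ be a dense open subset of $\mathbf M$. Then there is a $G\in U\cap\mathcal B$ such that $X_G$ is smooth and violates the Hasse principle.
\end{thm}
\begin{proof} By Lemma \ref{smooth} we may shrink $U$ so that for every $G\in U$ both $X_G$ and $Y_G$ are smooth and the coefficient of $x_0x_1$ in $G_0$ is non-zero. Since $\mathcal B$ is Zariski dense there is a $G'\in U\cap\mathcal B$. Let $G''$ be the tuple which we get from $G'$ by deleting the term $x_0^2$ of $G'_0$. It lies in $\mathcal B$, because $G^{\pi}_0=0$. For $\lambda\in K$ write $G(\lambda)=G''+\lambda x_0^2$. This line passes through $G'$, so $G(\lambda)\in U$ for all $\lambda$ outside a finite set $Z$.

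Every $X_{G(\lambda)}$ contains $Y=Y_{G'}$. The latter is a smooth hypersurface of positive dimension, so it is geometrically integral. By the Lang--Weil estimates and Hensel's lemma there is a finite set $S$ of places containing $v$ such that $Y(K_w)\neq\emptyset$ for every $w\notin S$. Hence $X_{G(\lambda)}(K_w)\neq\emptyset$ for every $w\notin S$ and every $\lambda$.

Next consider the polynomial
$$f_{G(\lambda)}(1,t,0,\ldots,0)=f_{G''}(1,t,0,\ldots,0)+\lambda.$$
For $\lambda=0$ it has a simple root at $t=0$, since its constant term is zero and its linear coefficient is the coefficient of $x_0x_1$ in $G'_0$. By Hensel's lemma it has a root in $K_w$ whenever $\lambda$ is close enough to zero at $w$.

Now apply Proposition \ref{perturb} to $G''$, $S$, $Z$ and the single form $D_1=x_0^2$. We get a $\lambda\in K$ such that $G(\lambda)\in U\cap\mathcal B$ and $X_{G(\lambda)}$ has points over $K_w$ for all $w\in S$ as well. A $K$-rational point of $X_{G(\lambda)}$ would satisfy both $x_0\neq0$ and $x_0^2=0$, so there is none.
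\end{proof}

\begin{proof}[Proof of Theorem \ref{one}] Define $\mathcal B$ using the given place $v$, and let $U$ be the set of Proposition \ref{unirational}. Let $\mathbf M_0\subset\mathbf M$ be the hyperplane where $G_0(e_0)=0$, that is, where $e_0\in X_G$. It meets $U$, since $U$ is stable under $GL_{N+1}$ and any geometric point of a hypersurface can be moved to $e_0$. The set $\mathcal B\cap\mathbf M_0$ is a product of infinite sets in the coordinates of $\mathbf M_0$, so it is Zariski dense in $\mathbf M_0$. Hence there is a $G\in U\cap\mathcal B\cap\mathbf M_0$.

Apply Proposition \ref{perturb} to $G$, the forms $D_i=x_0x_i$ for $i=1,\ldots,N$, the set $S=\{v\}$, and the closed set $Z$ of those $\lambda$ for which $G+\sum_i\lambda_iD_i\notin U$. The latter does not contain zero, so it is proper. We get a form $D$ such that $G+D\in U\cap\mathcal B$. So $X=X_{G+D}$ is smooth and geometrically unirational. It contains $e_0$, and each of its rational points satisfies $x_0\neq0$ and $x_0x_i=0$ for all $i\geq1$. This proves $(i)$. Claims $(ii)$ and $(iii)$ are given by Corollary \ref{finite}. Finally a projective variety of positive dimension which is unirational over an infinite field receives a non-constant morphism from the projective line over this field. So the last assertion follows from $(iii)$.
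\end{proof}

\section{The Brauer--Manin obstruction}

The following fact is known. See Colliot-Th\'el\`ene's appendix to \cite{PV} for the case of characteristic zero, and \cite{CS} for purity theorems which cover torsion of every order. We include a proof because the $p$-torsion cannot be ignored in our setting.

\begin{prop}\label{brauer} Let $X$ be a smooth hypersurface of dimension at least three in a projective space over $K$. Then the natural map $\mathrm{Br}(K)\rightarrow\mathrm{Br}(X)$ is surjective.
\end{prop}
\begin{proof} We will use the following standard properties of such a hypersurface (see Expos\'e XII of \cite{SGA2} and Section 1 of \cite{De}). The group $\mathrm{Pic}(\overline X)$ is freely generated by $\mathcal O(1)$. For every prime $l\neq p$ the group $H^2(\overline X,\mu_l)$ has order $l$. Moreover
$$H^1(\overline X,\mathcal O)=H^2(\overline X,\mathcal O)=H^0(\overline X,\Omega^1)=0\quad\text{and}\quad\dim H^1(\overline X,\Omega^1)=1.$$

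First we show that the torsion group $\mathrm{Br}(\overline X)$ is zero. For $l\neq p$ it has no $l$-torsion by the Kummer sequence. Let $Z^1$ and $B^1$ be the sheaves of closed and of locally exact one-forms on $\overline X$. Let $\iota:Z^1\rightarrow\Omega^1$ be the inclusion and let $C:Z^1\rightarrow\Omega^1$ be the Cartier operator. There are exact sequences of \'etale sheaves (see Section III.4 of \cite{Mi}):
$$0\rightarrow\mathbb G_m\xrightarrow{\,p\,}\mathbb G_m\rightarrow\Omega^1_{\log}\rightarrow0,\qquad0\rightarrow\Omega^1_{\log}\rightarrow Z^1\xrightarrow{\iota-C}\Omega^1\rightarrow0,$$
$$0\rightarrow\mathcal O\xrightarrow{a\mapsto a^p}\mathcal O\rightarrow B^1\rightarrow0,\qquad0\rightarrow B^1\rightarrow Z^1\xrightarrow{\,C\,}\Omega^1\rightarrow0.$$
The third sequence gives $H^1(\overline X,B^1)=0$. So by the fourth the $p^{-1}$-linear map $C:H^1(\overline X,Z^1)\rightarrow H^1(\overline X,\Omega^1)$ is injective, and its source has dimension at most one. By the second sequence $H^1(\overline X,\Omega^1_{\log})$ is the kernel of $\iota-C$ on this space. Either the space is zero, or the kernel is the set of solutions of an equation $at=bt^{1/p}$ with $b\neq0$. In both cases $H^1(\overline X,\Omega^1_{\log})$ has at most $p$ elements. By the first sequence this group is an extension of $\mathrm{Br}(\overline X)[p]$ by $\mathrm{Pic}(\overline X)/p\cong\mathbb Z/p\mathbb Z$. Hence $\mathrm{Br}(\overline X)[p]=0$.

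Let $h:X\rightarrow\mathrm{Spec}(K)$ be the structure morphism, and consider the Leray spectral sequence of $\mathbb G_m$ in the {\it fppf} topology. We have $h_*\mathbb G_m=\mathbb G_m$. The sheaf $R^1h_*\mathbb G_m$ is the Picard scheme of $X$. It is \'etale because $H^1(X,\mathcal O)=0$, so it is the constant group $\mathbb Z$, and $H^1(K,R^1h_*\mathbb G_m)=0$. Therefore the sequence
$$\mathrm{Br}(K)\longrightarrow\mathrm{Br}(X)\longrightarrow H^0(K,R^2h_*\mathbb G_m)$$
is exact. Since $\mathrm{Br}(\overline X)=0$, every element of $\mathrm{Br}(X)$ becomes zero over some finite extension of $K$. Such an extension is an {\it fppf} covering, so the second map is zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{hasse}] Let $N\geq4$ and $q\geq3N+2$. Let $U$ be the set of Proposition \ref{unirational} if $N\geq13$, and let $U=\mathbf M$ otherwise. By Theorem \ref{empty} there is a smooth hypersurface $X\subset\mathbb P^N_K$ of degree $q+2$ which violates the Hasse principle, and which is geometrically unirational when $N\geq13$. By Proposition \ref{brauer} every element of $\mathrm{Br}(X)$ comes from $\mathrm{Br}(K)$. The local invariants of an element of $\mathrm{Br}(K)$ add up to zero, so $X(\mathbb A_K)^{\mathrm{Br}}=X(\mathbb A_K)$. This proves Theorem \ref{hasse}. Theorem \ref{main} is the case $N=m+1$.
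\end{proof}

\begin{rem} The \'etale Brauer--Manin obstruction of \cite{Sk} and \cite{Po2} does not explain these examples either. By the Lefschetz theorem $\overline X$ is simply connected, so every torsor over $X$ under a finite \'etale $K$-group is pulled back from $\mathrm{Spec}(K)$. One of its twists therefore has a connected component isomorphic to $X$. Every ad\`elic point of $X$ lifts to this component, where it is orthogonal to the Brauer group by Proposition \ref{brauer}.
\end{rem}

\end{document}
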